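# SINGULARITIES OF THETA DIVISORS, WITHOUT GENERIC VANISHING

Claude

*Autonomous unpublished manuscript*

## Introduction

The aim of this note is to give a short proof of the theorem of Ein and Lazarsfeld [EL] on the singularities of theta divisors. We show that it follows from the dominance of the Gauss map by a dimension count in one exact sequence.

Let $(A,\Theta)$ be a complex principally polarized abelian variety (p.p.a.v.) of dimension $g\ge 2$, and write
$$\Sigma_k(\Theta)=\{x\in A \mid \operatorname{mult}_x\Theta\ge k\}.$$
For Jacobians, the singularities of $\Theta$ were shown to be rational by Kempf [K]. For arbitrary $(A,\Theta)$, Kollár [Kol, Theorem 17.13] proved that the pair is log canonical, so that $\Sigma_k(\Theta)$ has codimension at least $k$. The main theorem of [EL] and its corollary sharpen these results as follows.

**Theorem 1** (Ein–Lazarsfeld). *Every irreducible theta divisor $\Theta\subset A$ is a normal variety with rational singularities.*

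**Corollary 2** (Ein–Lazarsfeld). *Let $(A,\Theta)$ be any p.p.a.v. and let $k\ge2$. Some component of $\Sigma_k(\Theta)$ has codimension $k$ in $A$ precisely when $(A,\Theta)$ is a product of $k$ non-zero p.p.a.v.'s.*

The case $k=2$ had been conjectured by Arbarello and De Concini [AD], and the case $k=g$ is due to Smith and Varley [SV]. Theorem 1 is also an input to the finer multiplicity bounds recently obtained by Meng and Popa [MP].

Let $f:X\to\Theta$ be a resolution. The shortest earlier proof of Theorem 1 that we know is that of [EL, (3.3) and (3.4)], presented also in [E, §3]. It constructs an adjoint ideal from an embedded resolution, and then combines three theorems. By a theorem of Ueno, $X$ is of general type. By a theorem of Kawamata and Viehweg [KV], which determines the holomorphic forms of every degree on $X$, it follows that $\chi(X,\omega_X)=1$. Finally, the generic vanishing theorem of Green and Lazarsfeld [GL] turns this Euler characteristic into a section of $\omega_X\otimes f^*P$ for general $P\in\operatorname{Pic}^0(A)$. The extensions to other polarizations in [DH], [P] and [JL] likewise rest on generic vanishing.

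Our observation is that one need not twist $\omega_X$ at all, and that only $H^0$ and $H^1$ matter. Write $f_*\omega_X=\mathcal I_Z\otimes\omega_\Theta$ for a subscheme $Z\subset\Theta$; the theorem says that $Z$ is empty. Because the Gauss image of $\Theta$ lies on no quadric, one has $h^1(X,\omega_X)\le\binom g2$. This bound forces $H^0(Z,\mathcal O_Z(\Theta))=0$. But by semicontinuity, $\mathcal O_Z(\Theta)$ has a non-zero section whenever $Z$ is non-empty.

None of the three theorems above is invoked, and neither is Nadel vanishing or the Fourier–Mukai transform. Apart from the textbook facts listed in §0, which the original proof also uses, we need only semicontinuity, Serre duality and one instance of the symmetry $h^{p,q}=h^{q,p}$ on $X$.

Several ingredients are borrowed. The two lemmas of §1 are classical (cf. [LB, §4.4]). Proposition 1.3 amounts to the part of the Kawamata–Viehweg theorem that concerns $(g-2)$-forms, and the idea of bounding forms by wedging them into the canonical bundle should be credited to [KV]. We prove all three statements in full. The semicontinuity argument is the one in the usual proof of Kollár's theorem [L, §10.1.B], where it is played against Nadel vanishing. What appears to be new is the vanishing of $H^0(Z,\mathcal O_Z(\Theta))$ by a dimension count, which links these ingredients and makes generic vanishing unnecessary.

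The bound on $h^1(X,\omega_X)$ occupies §1, and Theorem 1 and Corollary 2 are deduced in §2. The results of [EL] on irregular varieties in general are not considered here.

## §0. Notation and Conventions

**(0.1).** The ground field is $\mathbf C$. We write $A=\mathbf C^g/\Lambda$ with $\Lambda=\mathbf Z^g+\tau\mathbf Z^g$. After a translation, $\Theta$ is the divisor of Riemann's theta function $\theta$, which satisfies
$$\theta(z+m+\tau n)=\exp(-\pi i\,n\cdot\tau n-2\pi i\,n\cdot z)\,\theta(z)\qquad(m,n\in\mathbf Z^g).$$
An irreducible theta divisor is reduced, since $h^0(\mathcal O_A(kD))=k^g\,h^0(\mathcal O_A(D))$ for $D$ ample. We have $h^0(\mathcal O_A(\Theta))=1$ and $H^i(\mathcal O_A(\Theta))=0$ for $i>0$. Moreover $h^1(\mathcal O_A)=g$, and cup product gives an isomorphism $\bigwedge^2H^1(\mathcal O_A)\cong H^2(\mathcal O_A)$. For all this see [LB].

**(0.2).** Let $D$ be a reduced divisor on a smooth variety $M$, with dualizing sheaf $\omega_D=\omega_M(D)|_D$, and let $f:X\to D$ be a projective resolution. The trace map embeds $f_*\omega_X$ as a subsheaf of $\omega_D$, independent of $f$. Over the smooth locus $D_{\rm reg}$, this is the identification given by the Poincaré residue. We use Kempf's criterion (cf. [KM, §5.1]):

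*If $f_*\omega_X=\omega_D$, then $D$ is normal and has rational singularities.*

Indeed, $R^if_*\omega_X=0$ for $i>0$ by Grauert–Riemenschneider, so duality gives $Rf_*\mathcal O_X\cong R\mathcal Hom(\omega_D,\omega_D)=\mathcal O_D$.

## §1. The Gauss Map and Holomorphic Forms

In this section $\Theta$ is irreducible and $f:X\to\Theta$ is a resolution, with $X$ projective.

*Derivatives of the Theta Function*

Along $\{\theta=0\}$, the derivative $\partial_v\theta$ in a direction $v\in\mathbf C^g$ satisfies the same functional equation as $\theta$. It therefore defines a section of $\mathcal O_\Theta(\Theta)$. We put $\theta_j=\partial\theta/\partial z_j$.

**Lemma 1.1.** (1.1.1). *The sections $\theta_1,\dots,\theta_g$ form a basis of $H^0(\mathcal O_\Theta(\Theta))$.*

(1.1.2). *The space $H^1(\mathcal O_\Theta(\Theta))$ has dimension $\binom g2$, and the cup product*
$$H^1(\mathcal O_A)\otimes H^0(\mathcal O_\Theta(\Theta))\longrightarrow H^1(\mathcal O_\Theta(\Theta))$$
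*is surjective.*

*Proof.* By (0.1), the coboundary maps of the sequence
$$0\to\mathcal O_A\to\mathcal O_A(\Theta)\to\mathcal O_\Theta(\Theta)\to0$$
are isomorphisms $H^i(\mathcal O_\Theta(\Theta))\cong H^{i+1}(\mathcal O_A)$ for $i\ge0$. Up to sign, they commute with cup product by $H^1(\mathcal O_A)$. This gives (1.1.2), and shows that $h^0(\mathcal O_\Theta(\Theta))=g$.

It remains to check that the $\theta_j$ are independent. If $\partial_v\theta$ vanishes on $\Theta$, then $h=\partial_v\theta/\theta$ is entire, and
$$h(z+m+\tau n)=h(z)-2\pi i\,n\cdot v.$$
The derivatives of $h$ are $\Lambda$-periodic, so $h$ is affine. Being $\mathbf Z^g$-periodic, $h$ is then constant, and hence $v=0$. ∎

The Gauss map of $\Theta$ is the morphism
$$\gamma=[\theta_1:\dots:\theta_g]:\Theta_{\rm reg}\longrightarrow\mathbf P^{g-1},$$
which sends a point $x$ to the hyperplane $T_x\Theta\subset\mathbf C^g$.

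**Lemma 1.2.** *The Gauss map is dominant.*

*Proof.* For $0\ne\lambda\in\Lambda$, the section $\partial_\lambda\theta$ is non-zero by (1.1.1). As $\Theta$ is irreducible and $\Lambda$ is countable, there is a point $x\in\Theta_{\rm reg}$ at which none of these sections vanishes. In other words, the constant one-form $\eta$ on $A$ with kernel $T_x\Theta$ has non-zero period on every non-zero class in $\Lambda=H_1(A,\mathbf Z)$.

If $\gamma$ is not dominant, then the fibre $\gamma^{-1}(\gamma(x))$ contains an irreducible curve. Let $u:C\to A$ be the normalization of its closure. Along this fibre the tangent space to $\Theta$ is $\ker\eta$, so $u^*\eta=0$. By the choice of $x$, the map $u_*:H_1(C,\mathbf Z)\to\Lambda$ must vanish. Then $u$ lifts to $\mathbf C^g$, and is constant because $C$ is compact. This is absurd. ∎

*Forms on a Resolution*

We identify $\mathcal O_\Theta(\Theta)$ with $\omega_\Theta$ by $s\mapsto s\rho$, where locally
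$$\rho=\operatorname{Res}\frac{dz_1\wedge\dots\wedge dz_g}{\theta}.$$
On $\Theta_{\rm reg}$ one then has the usual formula
$$\theta_j\,\rho=(-1)^{j-1}\,dz_1\wedge\dots\wedge\widehat{dz_j}\wedge\dots\wedge dz_g.\tag{$*$}$$

**Proposition 1.3** (cf. [KV]). *One has $h^1(X,\omega_X)\le\binom g2$.*

*Proof.* Serre duality and Hodge symmetry give
$$h^1(X,\omega_X)=h^{g-2}(X,\mathcal O_X)=h^0(X,\Omega_X^{g-2}).$$
Let $\beta\in H^0(X,\Omega^{g-2}_X)$. Each $\beta\wedge f^*dz_i$ lies in $H^0(X,\omega_X)\subseteq H^0(\Theta,\omega_\Theta)$. So by (1.1.1) there are unique constants $a_{ij}$ such that, on $\Theta_{\rm reg}$,
$$\beta\wedge dz_i=\sum_j a_{ij}\,\theta_j\,\rho\qquad(1\le i\le g).$$
The linear map $\beta\mapsto(a_{ij})$ is injective, because the $dz_i$ span the $(g-1)$-dimensional cotangent spaces of $\Theta_{\rm reg}$. Now $\sum\theta_i\,dz_i=d\theta$ restricts to zero on $\Theta_{\rm reg}$. Wedging with $\beta$, we get
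$$\sum_{i,j}a_{ij}\,\theta_i\theta_j=0\quad\text{on }\Theta_{\rm reg}.$$
By Lemma 1.2, the quadratic form $\sum a_{ij}t_it_j$ vanishes identically. Thus $(a_{ij})$ lies in the space of skew-symmetric matrices, which has dimension $\binom g2$. ∎

## §2. Singularities of Theta Divisors

*Rationality*

*Proof of Theorem 1.* By (0.2), $f_*\omega_X$ is a subsheaf of the line bundle $\omega_\Theta=\mathcal O_\Theta(\Theta)$. Hence there is a closed subscheme $Z\subset\Theta$ and an exact sequence
$$0\longrightarrow f_*\omega_X\longrightarrow\mathcal O_\Theta(\Theta)\longrightarrow\mathcal O_Z(\Theta)\longrightarrow0.$$
By Kempf's criterion it suffices to prove that $Z$ is empty. Consider the cohomology sequence
$$H^0(f_*\omega_X)\xrightarrow{\ \alpha_0\ }H^0(\mathcal O_\Theta(\Theta))\longrightarrow H^0(\mathcal O_Z(\Theta))\longrightarrow H^1(f_*\omega_X)\xrightarrow{\ \alpha_1\ }H^1(\mathcal O_\Theta(\Theta)).$$

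By (1.1.1) and $(*)$, the space $H^0(\mathcal O_\Theta(\Theta))$ is spanned by restrictions of constant $(g-1)$-forms on $A$. These pull back to holomorphic forms on $X$, so $\alpha_0$ is surjective.

The maps $\alpha_0$ and $\alpha_1$ come from a morphism of $\mathcal O_A$-modules, so they are compatible with cup product by $H^1(\mathcal O_A)$. It follows from (1.1.2) that $\alpha_1$ is surjective too. On the other hand, the Leray edge map $H^1(f_*\omega_X)\to H^1(X,\omega_X)$ is injective, so Proposition 1.3 and (1.1.2) give
$$h^1(f_*\omega_X)\le\binom g2=h^1(\mathcal O_\Theta(\Theta)).$$
Therefore $\alpha_1$ is injective. Together with the surjectivity of $\alpha_0$, this shows that
$$H^0(Z,\mathcal O_Z(\Theta))=0.\tag{2.1}$$

Suppose that $Z$ contains a point $p$. For $t$ in a dense open subset of $A$, the translate $\Theta_t=\Theta+t$ misses $p$, so its equation restricts to a non-zero section of $\mathcal O_Z(\Theta_t)$. The sheaves $\mathcal O_Z(\Theta_t)$ are the restrictions to $Z\times\{t\}$ of a line bundle on $Z\times A$, namely the pull-back of $\mathcal O_A(\Theta)$ under $(z,t)\mapsto z-t$. By semicontinuity, $H^0(Z,\mathcal O_Z(\Theta_t))\ne0$ for every $t\in A$. For $t=0$ this contradicts (2.1). ∎

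**Remark 2.2.** The essential use of irreducibility is in Lemma 1.2. For a product of two elliptic curves, the Gauss image is the quadric $t_1t_2=0$ in $\mathbf P^1$. Here $h^1(X,\omega_X)=2$ exceeds $\binom 22$ by one, and the excess is accounted for by $Z$, which is the node of $\Theta$.

*Multiplicity Loci*

For completeness we derive Corollary 2. The argument is essentially that of [EL], arranged so that Kollár's theorem is not needed.

**Lemma 2.3.** *If $\Theta$ is irreducible and $k\ge2$, then every component $S$ of $\Sigma_k(\Theta)$ has codimension at least $k+1$ in $A$.*

*Proof.* Let $c$ be the codimension of $S$, and let $m\ge k$ be the multiplicity of $\Theta$ at a general point of $S$. Since $\Theta$ is reduced, $c\ge2$. Choose an open set $M\subset A$ meeting $S$, on which $S$ is smooth and $D=\Theta\cap M$ has an equation $\varphi$. Let $\mu:M'\to M$ be the blow-up along $S\cap M$, with exceptional divisor $E$. The proper transform $D'$ of $D$ maps birationally onto $D$, and in particular meets $E$.

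Put $\sigma=dz_1\wedge\dots\wedge dz_g/\varphi$. A resolution of $D'$ is also a resolution of $D$, and $\operatorname{Res}\sigma$ is holomorphic on it because $f_*\omega_X=\omega_\Theta$. By (0.2) applied to $D'$, the residue of $\mu^*\sigma$ is then a regular section of $\omega_{D'}$. But
$$\operatorname{div}(\mu^*\sigma)=(c-1-m)E-D'.$$
So at a point of $D'\cap E$ this residue is $e^{\,c-1-m}$ times a generator of $\omega_{D'}$, where $e$ is a local equation of $E$. Hence $c\ge m+1$. ∎

*Proof of Corollary 2.* By the Decomposition Theorem [LB, (4.3.1)], there is a splitting
$$(A,\Theta)=(A_1,\Theta_1)\times\dots\times(A_r,\Theta_r)$$
with each $\Theta_i$ irreducible, where $r$ is the number of components of $\Theta$. Thus $(A,\Theta)$ is a product of $k$ non-zero p.p.a.v.'s if and only if $r\ge k$. Multiplicities add, so
$$\Sigma_k(\Theta)=\bigcup_{\substack{k_1+\dots+k_r=k\\ k_i\ge0}}\Sigma_{k_1}(\Theta_1)\times\dots\times\Sigma_{k_r}(\Theta_r).$$
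Since $\Sigma_0(\Theta_i)=A_i$ and $\Sigma_1(\Theta_i)=\Theta_i$, a term with all $k_i\le1$ is irreducible of codimension $k$. Any other term is empty or has codimension greater than $k$, by Lemma 2.3. (If $A_i$ is an elliptic curve, then $\Sigma_2(\Theta_i)$ is empty.) So $\Sigma_k(\Theta)$ has a component of codimension $k$ exactly when a term of the first kind occurs, that is, when $r\ge k$. ∎
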